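\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\Tree}{\mathcal T}
\newcommand{\sT}{\mathscr T}
\newcommand{\sR}{\mathscr R}
\newcommand{\sH}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dGHP}{d_{\textup{\tiny GHP}}}
\newcommand{\cvd}{\xrightarrow[n\to\infty]{(d)}}
\newcommand{\Luka}{\textsc{\L{}ukasiewicz}}
\newcommand{\Bie}{\textsc{Bienaym\'e}}
\DeclareMathOperator{\rot}{Rot}
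\DeclareMathOperator{\leb}{Leb}

\title{Rotating random trees with arbitrary offspring distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the scaling limits of the rotation correspondence applied to uniform plane trees with prescribed degrees, assuming only that a positive proportion of the vertices are leaves. We give a necessary and sufficient condition for convergence in the \textsc{Gromov-Hausdorff-Prokhorov} topology, and the limits form an explicit family of $\R$-trees built from bridges with exchangeable increments. We deduce a description of all subsequential limits of rotated size-conditioned \Bie{} trees, for every offspring distribution. \textsc{Aurillard} had treated critical distributions attracted to a stable law of index $\alpha\in(1,2]$. In the standard \textsc{Cauchy} and subcritical condensation regimes the limit is a segment. At the other extreme, we construct one critical offspring distribution that produces every admissible limit along some subsequence.
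\end{abstract}

\section{Introduction}

The rotation $\rot$ is the classical bijection from plane trees with $n$ vertices to binary plane trees with $n$ leaves. It fixes the one-vertex tree. If the root of $T$ carries the subtrees $T_1,\dots,T_k$, then $\rot T$ is a path of $k+1$ vertices issued from the root, whose $i$th vertex has $\rot T_i$ as its left subtree for $i\le k$.

\textsc{Marckert} \cite{Mar04} showed that it asymptotically doubles distances in a large uniform tree. \textsc{Aurillard} \cite[Theorem~1.3]{Aur24} then considered size-conditioned \Bie{} trees whose offspring distribution is critical and attracted to an $\alpha$-stable law, $\alpha\in(1,2]$. He proved that the rotated tree converges to a Brownian Continuum Random Tree (CRT) when $\alpha=2$, and to the $\R$-tree encoded by a stable excursion when $\alpha<2$. His proof starts from \textsc{Duquesne}'s limit theorem \cite{Duq03} for the tree before rotation.

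Here we remove both the criticality and the domain of attraction assumptions. The tree before rotation may then have no scaling limit, even along subsequences, but the rotated tree always has subsequential limits and we identify all of them. This follows from a finer result on trees with prescribed degrees, which we state first. Finite trees carry their graph distance, their root and the uniform probability on their vertices, and all convergences of trees are for the rooted \textsc{Gromov-Hausdorff-Prokhorov} distance $\dGHP$.

\paragraph{A family of random $\R$-trees.}
Let $\Theta$ be the set of sequences $\theta_1\ge\theta_2\ge\dots\ge0$ with $\sum_{i\ge1}\theta_i^2\le1$. It is compact for the product topology. Write $\theta_0=(1-\sum_{i\ge1}\theta_i^2)^{1/2}$ and
\[
\mathcal P=\{(\theta,\kappa)\in\Theta\times[0,\infty):\ \theta_0>0\text{ or }\kappa=0\}.
\]
Given a standard Brownian bridge $\mathsf b$ and uniform variables $U_i$ on $[0,1]$, all independent, set
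\[
B(t)=\theta_0\mathsf b(t)+\sum_{i\ge1}\theta_i\bigl(\1_{U_i\le t}-t\bigr),\qquad t\in[0,1],
\]
and extend $B$ to $\R$ with period $1$. Then define
\begin{equation}\label{eq:XC}
X=B-\inf B,\qquad C(t)=\leb\Bigl\{\inf_{[s,t]}X:\ s\le t\Bigr\},\qquad \gamma=\frac{2\kappa}{\theta_0^2},
\end{equation}
with $\gamma=0$ if $\kappa=0$. A periodic function $x$ with infimum $0$ and no negative jump encodes a compact measured $\R$-tree $\sT_x$ (Section~\ref{ssct:coding}). For $(\theta,\kappa)\in\mathcal P$ we put
\[
\sH_{\theta,\kappa}=\sT_{\gamma C}\qquad\text{and}\qquad\sR_{\theta,\kappa}=\sT_{X+\gamma C}.
\]
Almost surely $X$ is not identically $0$, so $\sR_{\theta,\kappa}$ is not a point.

\paragraph{Rotation of trees with prescribed degrees.}
For each $n$ in an infinite set of integers, let $d_{n,1}\ge\dots\ge d_{n,n}\ge0$ be integers with sum $n-1$. Let $\Tree_n$ be uniform among plane trees with these numbers of children, which we call degrees. Define
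\begin{equation}\label{eq:param}
\sigma_n^2=\sum_i d_{n,i}(d_{n,i}-1),\qquad
\theta^n=\Bigl(\frac{(d_{n,i}-1)_+}{\sigma_n}\Bigr)_{i\ge1}\in\Theta,\qquad
\kappa_n=\frac n{\sigma_n^2},
\end{equation}
where $d_{n,i}=0$ for $i>n$. Our only assumption is
\begin{equation}\label{eq:L}
\liminf_{n\to\infty}\frac1n\,\#\{i\le n: d_{n,i}=0\}>0.\tag{L}
\end{equation}
It implies that $(\kappa_n)$ is bounded, so $(\theta^n,\kappa_n)$ always has convergent subsequences.

\begin{thm}\label{thm:main}
Assume \eqref{eq:L}. Then $\sigma_n^{-1}\rot\Tree_n$ converges in distribution if and only if $(\theta^n,\kappa_n)$ converges. In that case the limit $(\theta,\kappa)$ belongs to $\mathcal P$ and
\[
\Bigl(\frac1{\sigma_n}\Tree_n,\frac1{\sigma_n}\rot\Tree_n\Bigr)\cvd\bigl(\sH_{\theta,\kappa},\sR_{\theta,\kappa}\bigr).
\]
Every element of $\mathcal P$ arises in this way, and distinct elements give distinct laws for $\sR_{\theta,\kappa}$.
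\end{thm}

If $\theta_1=0$, then $C=X$ is a cyclic shift of a normalized Brownian excursion $\mathbf e$, and the limit is $(2\kappa\sT_{\mathbf e},(1+2\kappa)\sT_{\mathbf e})$. Taking for $1/\kappa$ the offspring variance, one finds the dilation factor of \cite{Aur24}. If $\kappa=0$, the initial tree is negligible at scale $\sigma_n$. If $\kappa>0$ and $\theta_1>0$, we get a regime with no counterpart in \cite{Aur24}: the two trees have the same scale, but one is not a dilation of the other.

The ``only if'' part rests on the next result, which reads $\theta$ off the law of the metric space. For a rooted $\R$-tree $\sT$, let $\Lambda_k(\sT)$ be the supremum of the total length of a union of $k$ geodesics issued from the root.

\begin{prop}\label{prop:Lambda}
For all $(\theta,\kappa)\in\mathcal P$ and $k\ge1$, the essential infimum of the random variable $\Lambda_k(\sR_{\theta,\kappa})$ is $\theta_1+\dots+\theta_k$.
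\end{prop}

\paragraph{Rotation of general \Bie{} trees.}
Let $(q_k)_{k\ge0}$ be nonnegative weights with $q_0>0$ and $q_k>0$ for some $k\ge2$. The simply generated tree $\Tree_n$ takes each plane tree with $n$ vertices with probability proportional to the product of the weights of its degrees. We consider only those $n$ for which this makes sense. When $q$ is a probability distribution, $\Tree_n$ is a size-conditioned \Bie{} tree. The quantities \eqref{eq:param} are now computed from the degrees of $\Tree_n$, so they are random.

Call $q$ \emph{generic} if it gives the same random trees as a critical offspring distribution with finite variance. The first item of \cite[Theorem~1.3]{Aur24} settles that case. The next theorem deals with all the others.

\begin{thm}\label{thm:BGW}
Let $q$ be any weight sequence that is not generic.
\begin{enumerate}
\item[(i)] Both $\kappa_n$ and $\sigma_n^{-1}\mathrm{height}(\Tree_n)$ tend to $0$ in probability.
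\item[(ii)] The sequence $(\sigma_n^{-1}\rot\Tree_n)_n$ is tight. Along any subsequence on which $\theta^n$ converges in distribution to a random $\theta\in\Theta$, it converges in distribution to $\sR_{\theta,0}$, constructed conditionally on $\theta$. It has no other subsequential limit.
\item[(iii)] Suppose that for some deterministic $a_n>0$ the \Luka{} walk of $\Tree_n$, with time divided by $n$ and space by $a_n$, converges in distribution to some $x$ for \textsc{Skorokhod}'s $J_1$ topology on $[0,1]$. Then $a_n^{-1}\rot\Tree_n$ converges in distribution to $\sT_x$.
\end{enumerate}
\end{thm}

By \cite{Duq03}, item (iii) contains the infinite variance limits of \cite{Aur24}. Item (ii) also applies to the following two classical regimes, which lie outside the scope of that paper.

\begin{cor}\label{cor:segment}
Let $\Tree_n$ be a size-conditioned \Bie{} tree with offspring distribution $\mu$ of mean $m$, and let $\ell$ be slowly varying. Consider the two following cases.
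\begin{enumerate}
\item[(a)] $m<1$ and $\mu(k)=\ell(k)k^{-1-\alpha}$ for $k\geq 1$, with $\alpha>1$. Set $a_n=(1-m)n$.
\item[(b)] $m=1$ and $\mu(k)\sim\ell(k)k^{-2}$. Set $a_n=n\sum_{k>\beta_n+1}(k-1)\mu(k)$, where $n\mu([\beta_n,\infty))\to1$.
\end{enumerate}
In both cases $a_n^{-1}\rot\Tree_n$ converges in probability to the segment $[0,1]$, rooted at $0$ and endowed with \textsc{Lebesgue} measure.
\end{cor}

Subsequences cannot be avoided in Theorem~\ref{thm:BGW}, and no value of $\theta$ can be excluded. Indeed we have the following analogue of the universal laws of \textsc{Doeblin} \cite{Doe40}.

\begin{thm}\label{thm:universal}
There is a critical offspring distribution with the following property. For every $\theta\in\Theta$ there are deterministic sequences $n_j\to\infty$ and $a_j$ such that $a_j^{-1}\rot\Tree_{n_j}$ converges in distribution to $\sR_{\theta,0}$.
\end{thm}

\paragraph{Main ideas of the proof and earlier work.}
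The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item As in \cite{Mar04,Aur24}, we identify the non-root vertices of $T$ with the internal vertices of $\rot T$. As in \cite{Aur24}, we explore $T$ from right to left, so that heights after rotation are given by the sum of the height process and the \Luka{} walk. \textsc{Aurillard} compares this sum with the contour of $\rot T$ in the $M_1$ distance. He points out in \cite[Section~5.5]{Aur24} that this works whenever both processes have a joint scaling limit and are $o(n)$. We observe instead that the sum encodes the distances between internal vertices exactly. This gives a bound valid for every tree, including those with degrees of order $n$.
\item We prove that the two processes converge jointly. The walk is handled by a theorem of \textsc{Kallenberg}. For the height process we follow the strategy of \textsc{Broutin \& Marckert} \cite{BM14} and \textsc{Marzouk} \cite{Mar19,Mar22}: its oscillations are bounded by those of the walk, and its limit is identified along the ancestral line of a uniform vertex. We work with periodic functions, so that we need no information on how $B$ reaches its infimum.
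\item We recover the parameters from the limit. With positive probability, $\sR_{\theta,\kappa}$ looks like a star whose legs have lengths $\theta_1,\theta_2,\dots$, and this gives Proposition~\ref{prop:Lambda}.
\end{enumerate}

Apart from \cite{Aur24}, the closest work is \cite{Mar22}, which proves tightness and an invariance principle for \emph{looptrees} with prescribed degrees, at the same scale $\sigma_n$ and with the same parameter $\theta$. See also \cite{Kha22}. The metric of $\rot T$ differs macroscopically from that of the looptree and involves the height process. The process $C$ comes from \cite{DLG02,AMP04} and is also used in \cite{Mar22,Kha22}. The convergence of $\Tree_n$ alone to an inhomogeneous CRT is studied in \cite{BHT21,Mar22} for finite-dimensional marginals, and in \cite{BR21} also for $\dGHP$ under a tightness condition. The height estimate in Theorem~\ref{thm:BGW}(i) follows as well from the stronger bounds of \cite{ABD24}. Our contribution concerns the rotated tree and its joint law with $\Tree_n$.

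\paragraph{Outline.}
Section~\ref{sct:trees} fixes notation. Section~\ref{sct:Rtrees} deals with $\R$-trees and proves Proposition~\ref{prop:Lambda}, and Section~\ref{sct:rot} contains the deterministic study of the rotation. The theorems are proved in Section~\ref{sct:limits}, up to two lemmas whose proofs make up Section~\ref{sct:spine}.

\section{Basics on plane trees and their encodings}\label{sct:trees}

Let $T$ be a plane tree with $n$ vertices and root $\varnothing$. We write $d(u)$ for the degree of $u$ and $|u|$ for its height. Each vertex counts among its own ancestors and descendants. If $u$ descends from the $c$th child of $v$, counted from the left, we set $L(v,u)=c-1$. If $v$ is not a strict ancestor of $u$, we set $L(v,u)=0$. Then $L(u)=\sum_vL(v,u)$ counts the edges branching off to the left of the ancestral line of $u$.

Let $w_0=\varnothing,w_1,\dots,w_{n-1}$ be the \emph{mirrored enumeration} of $T$, that is, the depth-first order in which children are visited from right to left. For $0\le k<n$ set
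\[
H(k)=|w_k|,\qquad S(k)=\sum_{j<k}\bigl(d(w_j)-1\bigr)=L(w_k).
\]
These are the height process and the \Luka{} walk of the mirror image of $T$. All our random trees have the same law as their mirror image. We extend $w$, $H$ and $S$ to $\Z$ with period $n$. Note that $S(n-1)=S(n)=0$. We will use the standard identity
\begin{equation}\label{eq:left}
L(w_j,w_k)=\Bigl(\min_{j<l\le k}S(l)-S(j)\Bigr)_+,\qquad 0\le j<k<n,
\end{equation}
and the following consequence of the definition of the order.
\begin{itemize}
\item[(D)] Let $0\le i\le j<n$. If $w_i$ is an ancestor of $w_j$, it is an ancestor of all of $w_i,\dots,w_j$. Otherwise, let $v'$ and $v''$ be the children of the last common ancestor of $w_i$ and $w_j$ that lead to $w_i$ and $w_j$ respectively. Then $v''$ is to the left of $v'$, it is one of $w_{i+1},\dots,w_j$, and each of $w_i,\dots,w_j$ descends from $v''$ or from a sibling to its right.
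\end{itemize}

Finally, set $p=\frac1n\sum_u(d(u)-1)_+$ and $\sigma^2=\sum_ud(u)(d(u)-1)$. The tree has $pn+1$ leaves, and $\sigma^2\ge2pn$. So, with obvious notation, \eqref{eq:L} reads $p_*:=\liminf p_n>0$, and it implies $\limsup\kappa_n\le1/(2p_*)$.

\section{$\R$-trees and periodic contour functions}\label{sct:Rtrees}

\subsection{Coding on the circle}\label{ssct:coding}

As in \cite[Section~3.1]{Aur24}, the distance $\dGHP$ between two rooted compact metric probability spaces is the infimum of $\frac12\mathrm{dis}(\mathcal C)\vee(1-\nu(\mathcal C))$. Here $\mathcal C$ is a correspondence containing the pair of roots, $\mathrm{dis}(\mathcal C)$ is its distortion, and $\nu$ is a coupling of the two measures.

Let $\mathcal D$ be the set of $1$-periodic c\`adl\`ag functions $x:\R\to\R_+$ with $\inf x=0$. We give it the $J_1$ topology of the restrictions to $[0,1]$. Thus $x_n\to x$ if there are increasing homeomorphisms $\lambda_n$ of $\R$, with $\lambda_n(0)=0$ and $\lambda_n(t+1)=\lambda_n(t)+1$, such that $\lambda_n\to\mathrm{Id}$ and $x_n\circ\lambda_n\to x$ uniformly. Write $I_x(s,t)=\inf_{[s,t]}x$. On the circle $\R/\Z$ with an extra point $\rho$, set $d_x(\rho,t)=x(t)$ and
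\[
d_x(s,t)=x(s)+x(t)-2\max\bigl(I_x(s,t),I_x(t,s+1)\bigr),\qquad s\le t\le s+1.
\]
There is a time $\tau$ with $x(\tau-)\wedge x(\tau)=0$. For $s\le t$ in $[\tau,\tau+1)$ we have $I_x(t,s+1)=0$, so $d_x$ is the usual tree pseudo-distance of the excursion of $x$ on this interval. Let $\sT_x$ be the quotient space, rooted at $\rho$ and endowed with the image of \textsc{Lebesgue} measure. It is unchanged by a shift of time.

We only use two kinds of functions. If $x$ is a step function, $\sT_x$ is finite. If $x$ has no negative jump, $\sT_x$ is a compact $\R$-tree by \cite[Section~3.2]{Aur24}. (If the excursion starts with a jump, prepend an interval on which it vanishes. This does not affect the metric space.)

\begin{lem}\label{lem:cont}
If $x_n\to x$ in $\mathcal D$ and each function is of one of these two kinds, then $\dGHP(\sT_{x_n},\sT_x)\to0$.
\end{lem}
\begin{proof}
Fix $\eps>0$ and put $\lambda_n(\rho)=\rho$. Match the class of $\lambda_n(s)$ in $\sT_{x_n}$ with the class of $t$ in $\sT_x$ whenever $d_x(s,t)\le\eps$. The closure of this correspondence has distortion at most $4\|x_n\circ\lambda_n-x\|_\infty+2\eps$. Couple the measures by taking the two classes of a single uniform time $U$. They are matched if $d_x(\lambda_n^{-1}(U),U)\le\eps$. This has probability tending to $1$, because $x$ is almost surely continuous at $U$.
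\end{proof}

\subsection{Removing the contribution of jumps}

For $x\in\mathcal D$, $s\le t$ and $\eps>0$, define
\[
J_s(t)=\bigl(I_x(s,t)-x(s-)\bigr)_+,\qquad
\Phi_\eps x(t)=x(t)-\sum_{s\le t:\ x(s)-x(s-)>\eps}J_s(t).
\]
The sum has finitely many nonzero terms, since $J_s(t)=0$ for $s\le t-1$. The following facts are essentially known, see \cite{DLG02,Mar22,Kha22}. We include their short proof.

\begin{lem}\label{lem:C}
Let $x\in\mathcal D$ have no negative jump, and set $C(t)=\leb\{I_x(s,t):s\le t\}$.
\begin{enumerate}
\item[(i)] We have $0\le C(t)=x(t)-\sum_{s\le t}J_s(t)=\lim_{\eps\to0}\Phi_\eps x(t)$, and $C$ is continuous.
\item[(ii)] If $x_n\to x$ in $\mathcal D$, if $x$ is continuous at $t$ and has no jump of size exactly $\eps$, then $\Phi_\eps x_n(t)\to\Phi_\eps x(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The map $s\mapsto I_x(s,t)$ is non-decreasing and right-continuous, and goes from $0$ to $x(t)$. Its jump at $s$ is $J_s(t)$, which vanishes unless $x$ jumps at $s$. This gives the formulas for the measure $C(t)$ of its range $A_t$.

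Let $t<t'$ and $y=I_x(t,t')$. The sets $A_t$ and $A_{t'}$ agree on $[0,y)$. Moreover $A_t\subset[0,x(t)]$ and $A_{t'}\subset[0,x(t'-)]\cup\{x(t')\}$. Hence
\[
|C(t)-C(t')|\le\max\bigl(x(t),x(t'-)\bigr)-I_x(t,t').
\]
This tends to $0$ as $t'\downarrow t$. It also tends to $0$ as $t\uparrow t'$, because $x(t')\ge x(t'-)$.

(ii) For large $n$, the functions $x_n\circ\lambda_n$ and $x$ have their jumps of size larger than $\eps$ at the same times. So $(\Phi_\eps x_n)\circ\lambda_n=\Phi_\eps(x_n\circ\lambda_n)$ converges uniformly to $\Phi_\eps x$, which is continuous at $t$.
\end{proof}

The series defining $B$ almost surely converges uniformly (see Section~\ref{ssct:known}). So on $[0,1]$ the process $X$ jumps by $\theta_i$ at $U_i$ and nowhere else. By Lemma~\ref{lem:C}, $\gamma C$ and $X+\gamma C$ belong to $\mathcal D$ and have no negative jump. The trees $\sH_{\theta,\kappa}$ and $\sR_{\theta,\kappa}$ are therefore well defined.

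\subsection{Properties of $\sR_{\theta,\kappa}$}

The length of the subtree spanned by the root and $k$ points is a \textsc{Lipschitz} function of their mutual distances. So $\Lambda_k$ is continuous on compact rooted $\R$-trees. Take $x\in\mathcal D$ without negative jumps and $t_1\le\dots\le t_k$ in $[\tau,\tau+1)$. When the corresponding geodesics are added in this order, the first has length $x(t_1)$ and the $j$th adds the length $x(t_j)-I_x(t_{j-1},t_j)$. Since $I_x(t_k-1,t_1)=0$, we get
\begin{equation}\label{eq:Lambda}
\Lambda_k(\sT_x)=\sup_{t_0\le t_1\le\dots\le t_k=t_0+1}\ \sum_{j=1}^k\bigl(x(t_j)-I_x(t_{j-1},t_j)\bigr).
\end{equation}
The constraint involving $\tau$ has been dropped because the sum is invariant under cyclic relabelling.

\begin{proof}[Proof of Proposition~\ref{prop:Lambda}]
Apply \eqref{eq:Lambda} to $X+\gamma C$, taking for $t_1,\dots,t_k$ the times $U_1,\dots,U_k$ in increasing order. Each term is at least the jump at $t_j$. Hence $\Lambda_k(\sR_{\theta,\kappa})\ge\theta_1+\dots+\theta_k$ almost surely.

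Now fix $\eps>0$. We show that with positive probability
\begin{equation}\label{eq:star}
\sup C\le5\eps\qquad\text{and}\qquad\Lambda_k(\sR_{\theta,\kappa})\le\theta_1+\dots+\theta_k+k(3+5\gamma)\eps.
\end{equation}
If $\theta_1=0$, this holds when $\|\mathsf b\|_\infty\le\eps$. Otherwise, for $K\ge1$ let $W$ be the periodic extension of $\sum_{i\le K}\theta_i(\1_{U_i\le t}-t)$. By uniform convergence of the series, we can choose $K$ with $\theta_K>0$ such that the sum of the terms $i>K$ has norm at most $\eps/2$ with positive probability. The same is true of $\theta_0\mathsf b$. Write $\Sigma=\theta_1+\dots+\theta_K$. By independence, the event
\[
\|B-W\|_\infty\le\eps\qquad\text{and}\qquad 0<\Sigma\, U_i-\sum_{j<i}\theta_j<\eps\wedge\theta_K\quad\text{for all }i\le K
\]
has positive probability. We argue on this event.

We have $U_1<\dots<U_K$. These times cut the circle into $K$ arcs, and we call $i$th arc the one that starts at $U_i$, closed on the left and open on the right. The function $W$ decreases on each arc and $W(U_i-)\in(-\eps,0)$. Hence $W(U_i-)-\inf W\le\eps$. Since $|X-(W-\inf W)|\le2\eps$, we obtain, for $s\le t$ in the $i$th arc,
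\[
X(U_i-)\le3\eps,\qquad X(t)\le\theta_i+3\eps,\qquad X(t)-X(s)\le2\eps.
\]
By Lemma~\ref{lem:C}, $C(t)\le X(t)-J_{U_i}(t)\le X(t)-I_X(U_i,t)+X(U_i-)\le5\eps$.

Consider now the $j$th term of \eqref{eq:Lambda} for $x=X$. If no arc starts in $(t_{j-1},t_j]$, this term is at most $2\eps$. Otherwise $t_j$ lies in an arc that starts in $(t_{j-1},t_j]$, say the $i$th one, and the term is at most $\theta_i+3\eps$. Different values of $j$ give different values of $i$. Replacing $X$ by $X+\gamma C$ adds at most $5\gamma\eps$ to each term, and \eqref{eq:star} follows.
\end{proof}

\begin{rmk}
By \eqref{eq:star}, the height of $\sH_{\theta,\kappa}$ has essential infimum $0$, whereas that of $\sR_{\theta,\kappa}$ has essential infimum $\theta_1$. So when $\kappa>0$, the second tree is distributed as a constant multiple of the first if and only if $\theta_1=0$.
\end{rmk}

\section{An exact encoding of the rotation}\label{sct:rot}

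Let $T$ be any plane tree with $n$ vertices. Define a tree $T^*$ with the same vertices and the same root, by joining each $u\ne\varnothing$ to its nearest sibling on the left if it has one, and to its parent otherwise. The $c$th child of $v$ in $T$ lies $c$ levels above $v$ in $T^*$. Hence $u$ has height $|u|+L(u)$ in $T^*$, which is the height formula of \cite{Mar04,Aur24}. In other words, $w_k$ has height $Y(k):=H(k)+S(k)$.

\begin{lem}\label{lem:exact}
For $0\le i\le j<n$, the distance between $w_i$ and $w_j$ in $T^*$ is
\[
Y(i)+Y(j)-2\min_{i\le k\le j}Y(k).
\]
\end{lem}
\begin{proof}
It suffices to show that the last common ancestor of $w_i$ and $w_j$ in $T^*$ is one of $w_i,\dots,w_j$, and is an ancestor in $T^*$ of all of them. The strict descendants of a vertex $v$ in $T^*$ form at most two branches. The first consists of its strict descendants in $T$. The second consists of the descendants in $T$ of the siblings to its right.

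We use (D). If $w_i$ is an ancestor of $w_j$ in $T$, then $w_i$ has the required properties. Otherwise all of $w_i,\dots,w_j$ descend from $v''$ in $T^*$. The vertex $w_i$ is in the second branch above $v''$, while $w_j$ is $v''$ or is in the first branch. So $v''$ has the required properties.
\end{proof}

\begin{prop}\label{prop:det}
Let $h(t)=H(\lfloor nt\rfloor)$ and $y(t)=Y(\lfloor nt\rfloor)$. For every $a\ge1$,
\[
\dGHP\Bigl(\frac1aT,\sT_{h/a}\Bigr)\le\frac1a
\qquad\text{and}\qquad
\dGHP\Bigl(\frac1a\rot T,\sT_{y/a}\Bigr)\le\frac1{\sqrt a}+\frac1n.
\]
\end{prop}
\begin{proof}
By (D), the distance between $w_i$ and $w_j$ in $T$ exceeds $d_h(i/n,j/n)$ by $0$ or $2$. This gives the first bound.

By Lemma~\ref{lem:exact}, $\sT_y$ is $T^*$ with its uniform measure. Let $T^+$ be obtained from $T^*$ by adding one leaf $z_u$ for each $u\in T$. It is attached to the last child of $u$ in $T$ if there is one, and to $u$ otherwise. Thus $z_u$ is at distance $d(u)+1$ from $u$. We claim that $\rot T$ is $T^+\setminus\{\varnothing\}$, rooted at the unique neighbour of $\varnothing$. Indeed, the $k$ children of $\varnothing$ in $T$, followed by $z_\varnothing$, form a path of $k+1$ vertices, and by induction the $i$th one carries a copy of $\rot T_i$.

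So $\rot T$ and $T^*$ are subtrees of $T^+$ at \textsc{Hausdorff} distance $1$, with adjacent roots. Match $z\in\rot T$ with $u\in T^*$ when their distance in $T^+$ is at most $\sqrt a$. After division of distances by $a$, this correspondence has distortion at most $2/\sqrt a$.

Define $\varphi:\rot T\to T^*$ by $\varphi(u)=u$ and $\varphi(z_u)=u$, and let $z$ be uniform in $\rot T$. The mean distance between $z$ and $\varphi(z)$ is $\sum_u(d(u)+1)/(2n-1)=1$. So they are matched with probability at least $1-1/\sqrt a$. The root has one preimage under $\varphi$ and the other vertices have two. Hence $\varphi(z)$ can be coupled with a uniform vertex so that they differ with probability at most $1/n$.
\end{proof}

\section{Scaling limits of encoding processes and rotated trees}\label{sct:limits}

\subsection{Known results}\label{ssct:known}

We rely on the cycle lemma and on the two following theorems.

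\paragraph{\textsc{Kallenberg}'s theorem} \cite[Theorems~16.21 and~16.23]{Kal02}. The series defining $B$ almost surely converges uniformly. Let $(y_{n,i})_{i\le n}$ be real numbers such that $\sum_iy_{n,i}\to0$, and such that the measures $\sum_iy_{n,i}^2\delta_{y_{n,i}}$ converge weakly to $\theta_0^2\delta_0+\sum_{i\ge1}\theta_i^2\delta_{\theta_i}$. Put these numbers in uniform random order, and let $B_n(t)$ be the sum of the first $\lfloor nt\rfloor$. Then $B_n\to B$ in distribution for the $J_1$ topology on $[0,1]$.

\paragraph{\textsc{Janson}'s theorem} \cite[Theorems~7.1 and~7.11]{Jan12}. For every weight sequence $q$ there is a probability distribution $\pi$, with $\pi_0>0$ and mean at most $1$, such that for each $k$ the proportion of vertices of degree $k$ in $\Tree_n$ tends to $\pi_k$ in probability. If $\pi$ has mean $1$, then $q$ and $\pi$ give the same random trees.

\subsection{Encoding processes of a tree with prescribed degrees}

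The next two lemmas are proved in Section~\ref{sct:spine}. In both, $T$ is uniform among plane trees with given degrees $d_1,\dots,d_n$, and $p>0$.

\begin{lem}\label{lem:osc}
With probability at least $1-1/n$, for all integers $i\le j$,
\[
|H(i)-H(j)|\le\frac2p\Bigl(\max_{[i,j]}S-\min_{[i,j]}S\Bigr)+\frac{8\log n}{p^2}.
\]
\end{lem}

For $\eps>0$, set
\[
L_\eps(u)=\sum_{v:\ d(v)-1\le\eps\sigma}L(v,u),\qquad
m_\eps=\frac1{2n}\sum_{i:\ d_i-1\le\eps\sigma}d_i(d_i-1).
\]

\begin{lem}\label{lem:typical}
Let $u$ be a uniform vertex of $T$. For all integers $2\le h\le n/2$ and all $\eps,\delta>0$,
\begin{gather}
\P(|u|\ge h)\le\frac{2n}{p\,h(h-1)},\qquad
\P(|u|<h)\le\frac hn+\frac{h^2\sigma^2}{2n(n-1)},\label{eq:tails}\\
\P\Bigl(|u|\le h,\ \bigl|L_\eps(u)-m_\eps|u|\bigr|>\delta\sigma\Bigr)\le\frac{8\eps h\sigma}{\delta^2n}.\label{eq:lln}
\end{gather}
\end{lem}

We return to the setting of Theorem~\ref{thm:main}. Let $V$ be uniform on $\{0,\dots,n-1\}$ and independent of $\Tree_n$. From the encoding processes of $\Tree_n$, define two random elements of $\mathcal D$ by
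\[
X_n(t)=\frac{S(V+\lfloor nt\rfloor)}{\sigma_n},\qquad Z_n(t)=\frac{H(V+\lfloor nt\rfloor)}{\sigma_n}.
\]

\begin{thm}\label{thm:proc}
Assume \eqref{eq:L} and $(\theta^n,\kappa_n)\to(\theta,\kappa)$. Then $(\theta,\kappa)\in\mathcal P$ and, with the notation \eqref{eq:XC},
\[
(X_n,Z_n)\cvd(X,\gamma C)\qquad\text{in }\mathcal D^2.
\]
If $\kappa>0$, then for each fixed $t$ we have $C(t)>0$ almost surely.
\end{thm}

\begin{proof}
\emph{The parameters.} We have $\sigma_n\to\infty$ and $(d_{n,i}-1)_+\le\sigma_n$. So for every $K$,
\[
1-\sum_{i=1}^K\theta_i^2=\lim_n\frac1{\sigma_n^2}\sum_{i>K}d_{n,i}(d_{n,i}-1)
\ge\liminf_n\frac{2(p_nn-K\sigma_n)}{\sigma_n^2}=2p_*\kappa.
\]
Hence $\theta_0^2\ge2p_*\kappa$, and $(\theta,\kappa)\in\mathcal P$.

\smallskip
\emph{Convergence of $X_n$.} By the cycle lemma, $(d(w_{V+k}))_{0\le k<n}$ is a uniform rearrangement of the degrees. The numbers $(d_{n,i}-1)/\sigma_n$ have sum $-1/\sigma_n$ and sum of squares $1+1/\sigma_n^2$. They are at least $-1/\sigma_n$, and the $i$th largest tends to $\theta_i$. So \textsc{Kallenberg}'s theorem applies to
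\[
B_n(t)=\frac1{\sigma_n}\sum_{k<\lfloor nt\rfloor}\bigl(d(w_{V+k})-1\bigr).
\]
On $[0,1]$ we have $|X_n-X_n(0)-B_n|\le1/\sigma_n$, and $\min X_n=0$. Therefore $X_n$ is within $2/\sigma_n$ of $B_n-\inf B_n$, and $X_n\to X$ in distribution.

\smallskip
\emph{Tightness of $Z_n$.} Work on the event of Lemma~\ref{lem:osc}, and set $r_n=(2/p_n+8p_n^{-2}\log n)/\sigma_n$, which tends to $0$. If $w_k$ is not a leaf, then $H(k+1)=H(k)+1$. If it is a leaf, then $|S(k+1)-S(k)|\le1$. In both cases $|H(k+1)-H(k)|\le r_n\sigma_n$, so the jumps of $Z_n$ are at most $r_n$ in absolute value.

Let $\omega'(X_n,\delta)$ be the usual $J_1$ modulus. It is the infimum, over partitions of $[0,1)$ into half-open intervals longer than $\delta$, of the largest oscillation of $X_n$ on one of the intervals. Two times within distance $\delta$ are separated by at most one point of such a partition. Lemma~\ref{lem:osc} thus gives
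\[
\sup_{s,t\in[0,1],\ |s-t|\le\delta}|Z_n(s)-Z_n(t)|\le\frac4{p_n}\omega'(X_n,\delta)+3r_n,
\qquad \sup Z_n\le\frac2{p_n}\sup X_n+r_n.
\]
Since $(X_n)$ is tight, so is $(Z_n)$, and its subsequential limits are continuous.

\smallskip
\emph{Identification of the limit.} Let $(X,Z)$ be a subsequential limit of $(X_n,Z_n)$. Both $Z$ and $C$ are continuous, so it suffices to prove that $Z(t)=\gamma C(t)$ almost surely for each fixed $t$. The vertex $u=w_{V+\lfloor nt\rfloor}$ is uniform in $\Tree_n$, and
\[
Z_n(t)=\frac{|u|}{\sigma_n},\qquad\Phi_\eps X_n(t)=\frac{L_\eps(u)}{\sigma_n}.
\]
The second equality follows from \eqref{eq:left}. Jumps that occur before the last visit to the root do not contribute, because $S$ vanishes there.

If $\kappa=0$, then $|u|/\sqrt n$ is tight by \eqref{eq:tails} while $\sqrt n/\sigma_n\to0$. So $Z(t)=0$.

Suppose that $\kappa>0$, and take $\eps>0$ different from all the $\theta_i$. As $n\to\infty$,
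\[
m_\eps\longrightarrow\frac{v_\eps}{2\kappa},\qquad\text{where } v_\eps=1-\sum_{i\ge1:\ \theta_i>\eps}\theta_i^2.
\]
Apply Lemma~\ref{lem:typical} with $h=\lceil A\sigma_n\rceil$, where $A>0$ is fixed. Almost surely $X$ is continuous at $t$. So Lemma~\ref{lem:C}(ii) and the portmanteau theorem give
\[
\P\Bigl(\Bigl|\Phi_\eps X(t)-\frac{v_\eps}{2\kappa}Z(t)\Bigr|>\delta\Bigr)\le\frac{2\kappa}{p_*A^2}+\frac{8A\eps}{\kappa\delta^2}.
\]
As $\eps\to0$ we have $v_\eps\to\theta_0^2$ and $\Phi_\eps X(t)\to C(t)$. Letting $\eps\to0$, then $A\to\infty$, then $\delta\to0$, we get $C(t)=\theta_0^2Z(t)/(2\kappa)$ almost surely.

Finally, the second bound in \eqref{eq:tails} gives $\P(Z(t)<A)\le A^2/(2\kappa^2)$ for all $A>0$. Hence $C(t)>0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} Suppose that $(\theta^n,\kappa_n)\to(\theta,\kappa)$. Since $C$ is continuous, Theorem~\ref{thm:proc} implies $(Z_n,X_n+Z_n)\to(\gamma C,X+\gamma C)$ in distribution. The convergence of the two trees follows from Lemma~\ref{lem:cont} and Proposition~\ref{prop:det} with $a=\sigma_n$.

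\smallskip
\emph{Every parameter occurs.} Let $(\theta,\kappa)\in\mathcal P$.
\begin{itemize}
\item If $\kappa>0$, set $s_n=\sqrt{n/\kappa}$ and fix an integer $D>1+\theta_0^2/\kappa$. Take $\lfloor\theta_0^2s_n^2/(D(D-1))\rfloor$ vertices of degree $D$.
\item If $\kappa=0$, set $s_n=n^{3/4}$. Take $\lfloor\theta_0^2n^{1/4}\rfloor$ vertices of degree $\lfloor n^{5/8}\rfloor$ and $\lfloor n/4\rfloor$ vertices of degree $2$.
\end{itemize}
In both cases, add a vertex of degree $\lfloor\theta_is_n\rfloor$ for each $1\le i\le\log n$ such that this number is positive. For large $n$ the sum of all these degrees is less than $n-1$. Add vertices of degree $1$ until the sum is $n-1$, then leaves until there are $n$ vertices. Then \eqref{eq:L} holds, $\sigma_n\sim s_n$, and $(\theta^n,\kappa_n)\to(\theta,\kappa)$.

\smallskip
\emph{The laws are distinct.} By Proposition~\ref{prop:Lambda}, the law of $\sR_{\theta,\kappa}$ determines $\theta$. If $\theta_0=0$, then $\kappa=0$. If $\theta_0>0$, the parameter $(\theta,1)$ occurs, so Theorem~\ref{thm:proc} shows that $C(U)>0$ almost surely for an independent uniform time $U$. The height of a point sampled from the measure of $\sR_{\theta,\kappa}$ is distributed as $X(U)+\gamma C(U)$. Since $\E[e^{-X(U)-\gamma C(U)}]$ is strictly decreasing in $\gamma$, the law also determines $\kappa$.

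\smallskip
\emph{Necessity.} The sequence $(\theta^n,\kappa_n)$ is relatively compact. If $\sigma_n^{-1}\rot\Tree_n$ converges in distribution, all the limit points of this sequence give the same law for $\sR_{\theta,\kappa}$. So they coincide.
\end{proof}

\begin{rmk}
Assumption \eqref{eq:L} cannot simply be dropped. Take one vertex of degree $k=\lfloor\sqrt n\rfloor$, and let all other degrees be $0$ or $1$. Then $\sigma_n\sim\sqrt n$ and $(\theta^n,\kappa_n)$ converges. But the vertices of degree $1$ are split among $k+1$ paths according to a uniform composition, whose largest part is of order $\sqrt n\log n$. So neither rescaled tree is tight. We do not treat degree sequences with $o(n)$ leaves.
\end{rmk}

\subsection{Application to \Bie{} trees}

Let $\Tree_n$ now be simply generated. Conditionally on its degrees, it is uniform among the trees with these degrees. Moreover $p_n\to\pi_0>0$ in probability by \textsc{Janson}'s theorem. Suppose that, along a subsequence, $\kappa_n\to0$ in probability and $\theta^n\to\theta$ in distribution. By \textsc{Skorokhod}'s representation theorem we may assume that $(\theta^n,\kappa_n,p_n)$ converges almost surely. We then apply Theorems~\ref{thm:main} and~\ref{thm:proc} conditionally on the degrees. By dominated convergence, along this subsequence,
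\begin{equation}\label{eq:mixture}
\frac1{\sigma_n}\rot\Tree_n\xrightarrow{(d)}\sR_{\theta,0},\qquad
\frac{\max S}{\sigma_n}\xrightarrow{(d)}\sup X>0,\qquad
\frac{\max H}{\sigma_n}\xrightarrow{(\P)}0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:BGW}]
Let $N_k$ be the number of vertices of degree $k$, and $m$ the mean of $\pi$. Since $q$ is not generic, either $m=1$ and $\pi$ has infinite variance, or $m<1$. For every $K$,
\[
\frac{\sigma_n^2}n\ge\sum_{k\le K}k(k-1)\frac{N_k}n+K\Bigl(\frac{n-1}n-\sum_{k\le K}k\frac{N_k}n\Bigr).
\]
The right-hand side converges in probability to a limit that is at least $\sum_{k\le K}k(k-1)\pi_k+K(1-m)$. In both cases this tends to infinity with $K$. So $\kappa_n\to0$ in probability. As $\Theta$ is compact, every subsequence has a further subsequence along which \eqref{eq:mixture} holds. This proves (i) and (ii).

The same argument shows that $\sigma_n/\max S$ is tight. Under the assumption of (iii), $\max S/a_n$ is tight, hence so is $\sigma_n/a_n$. It follows that $a_n\to\infty$ and that $\max H/a_n\to0$ in probability. In particular $x$ is nonnegative, vanishes at $0$ and $1$, and has no negative jump. So its periodic extension is in $\mathcal D$, and $a_n^{-1}Y(\lfloor n\,\cdot\rfloor)$ converges to it in distribution. We conclude with Lemma~\ref{lem:cont} and Proposition~\ref{prop:det}.
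\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:segment}]
For $\theta=(1,0,0,\dots)$ we have $X(U_1+t)=1-t$ on $[0,1)$, so $\sR_{\theta,0}$ is the required segment. In both cases $a_n/\sqrt n\to\infty$. By \eqref{eq:mixture}, it suffices to check that in probability
\begin{equation}\label{eq:onebig}
\frac{d_{n,1}}{a_n}\to1\qquad\text{and}\qquad\frac1{a_n^2}\sum_{i\ge2}d_{n,i}^2\to0.
\end{equation}

In case (a), \cite[Theorem~1]{Kor15} gives $d_{n,1}/a_n\to1$ and $d_{n,2}/n\to0$ in probability. It remains to note that $\sum_{i\ge2}d_{n,i}^2\le n\,d_{n,2}$.

In case (b), let $(\xi_i)$ be i.i.d.\ with law $\mu$. We use the following facts from \cite{KR19}, where $\beta_n$ and $a_n$ are denoted by $a_n$ and $|b_n|$. Both sequences are regularly varying with index $1$, we have $\beta_n=o(a_n)$, and $\xi_*=n-1-\sum_{i<n}\xi_i$ satisfies $\xi_*/a_n\to1$ in probability. Moreover, by their approximation of the \Luka{} walk, the multiset of degrees of $\Tree_n$ is at total variation distance $o(1)$ from $\{\xi_1,\dots,\xi_{n-1},\xi_*\}$.

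For fixed $A>0$ we have $\limsup_n\P(\max_{i<n}\xi_i>A\beta_n)\le1/A$. By \textsc{Karamata}'s theorem, $n\E[\xi_1^2\1_{\xi_1\le A\beta_n}]\sim A\beta_n^2$. Hence $\beta_n^{-2}\sum_{i<n}\xi_i^2$ is tight, and \eqref{eq:onebig} follows.
\end{proof}

\subsection{A universal offspring distribution}

Offspring distributions with widely spaced atoms were used in \cite[Section~19]{Jan12} to produce irregular largest degrees. We choose the atoms so as to force any prescribed finite pattern of large degrees.

\begin{lem}\label{lem:force}
Let $\nu$ be a finitely supported distribution on the nonnegative integers, with $\nu(0),\nu(1)>0$ and mean $1-\eps<1$. Let $\theta_1>\dots>\theta_r>0$ be linearly independent over $\mathbb Q$. Set
\[
a=\frac{\eps n}{\theta_1+\dots+\theta_r},\qquad k_i=\lfloor a\theta_i\rfloor,\qquad q=\nu+n^{-2}\sum_{i=1}^r\delta_{k_i}.
\]
With probability tending to $1$ as $n\to\infty$, the simply generated tree with $n$ vertices and weights $q$ has exactly one vertex of degree $k_i$ for each $i\le r$.
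\end{lem}
\begin{proof}
For large $n$ the $k_i$ are distinct and lie outside the support of $\nu$. By the cycle lemma, the degrees are distributed, up to order, as an $n$-tuple with sum $n-1$ chosen proportionally to the product of its weights. Fix $N_1,\dots,N_r\ge0$ with sum $N$. The tuples with exactly $N_i$ entries equal to $k_i$ for each $i$ have total weight
\[
\frac{n!\,n^{-2N}}{(n-N)!\prod_iN_i!}\ \P\Bigl(\xi_1+\dots+\xi_{n-N}=n-1-\sum_iN_ik_i\Bigr),
\]
where the $\xi_j$ are i.i.d.\ with law $\nu$. Each $k_i$ is of order $n$, so only vectors $(N_i)$ in a fixed finite set contribute. The prescribed value of the sum differs from its mean by $a\sum_i(1-N_i)\theta_i+O(1)$.

For $(N_i)=(1,\dots,1)$ this difference is bounded, and the local limit theorem shows that the weight is of order $n^{-r-1/2}$. For any other vector the difference is of order $n$, by linear independence. The weight is then exponentially small by \textsc{Hoeffding}'s inequality.
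\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Finitely supported sequences with $\sum_{i\ge1}\theta_i^2=1$ are dense in $\Theta$: truncate a given sequence and complete it with many small equal entries. A small perturbation on the unit sphere makes the nonzero entries linearly independent over $\mathbb Q$. Choose elements $\vartheta^1,\vartheta^2,\dots$ of this kind such that every point of $\Theta$ is the limit of a subsequence.

We construct $\mu$ in stages. Before stage $j\ge1$, the values $\mu(1),\dots,\mu(n_{j-1})$ have been chosen, and $\sum_{k\le n_{j-1}}k\mu(k)=1-2^{-j}$. We start with $n_0=1$ and $\mu(1)=1/2$. At stage $j$, let $\nu$ be the distribution that takes these values and has its remaining mass at $0$. Since $\sum_{k\ge2}k\nu(k)\le1/2$, we have $\nu(0)\ge1/4$.

Apply Lemma~\ref{lem:force} to $\nu$ and to the $r$ nonzero entries of $\vartheta^j$, with $\eps=2^{-j}$. Let $E_j$ be the event that each $k_i$ is the degree of exactly one vertex and that all other degrees are at most $n_{j-1}$. On $E_j$, as $n\to\infty$ with $j$ fixed,
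\[
\sigma_n^2=\sum_ik_i(k_i-1)+O(n)\sim a^2.
\]
So we can choose $n=n_j\ge\max(16,r)$ such that $n_{j-1}<k_r<\dots<k_1<n$, such that $E_j$ has probability at least $1-1/j$ for the weights $q$, and such that on $E_j$
\begin{equation}\label{eq:stage}
|\sigma_n/a-1|+\kappa_n+\sup_{i\geq 1}|\theta^n_i-\vartheta^j_i|\le1/j.
\end{equation}
Write $a_j$ for the corresponding value of $a$. Set $\mu(k_i)=n^{-2}$ and
\[
\mu(n)=\frac1n\Bigl(\frac\eps2-\frac1{n^2}\sum_ik_i\Bigr),
\]
which is positive because $\sum_ik_i\le\eps n$. Let $\mu$ vanish elsewhere on $(n_{j-1},n]$. This ends stage $j$. After all stages, put the remaining mass at $0$. The resulting distribution has mean $1$.

Consider trees with $n=n_j$ vertices. Their degrees are less than $n$, and $\mu$ agrees on $\{1,\dots,n-1\}$ with the weights $q$ of stage $j$. Moreover
\[
0\le q_0-\mu(0)=\sum_{k>n_{j-1}}\mu(k)\le\frac r{n^2}+\frac1n\le\frac{8q_0}n.
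\]
So the ratio of the $\mu$-weight of such a tree to its $q$-weight lies between $(1-8/n)^n\ge e^{-16}$ and $1$. Under $\mu$, the event $E_j$ therefore fails with probability at most $e^{16}/j$. Given $\theta\in\Theta$, take a subsequence along which $\vartheta^j\to\theta$. Then \eqref{eq:stage} and \eqref{eq:mixture} give the result.
\end{proof}

\section{From ancestral lines to estimates on heights}\label{sct:spine}

It remains to prove Lemmas~\ref{lem:osc} and~\ref{lem:typical}. We may take $T$ uniform among plane trees with vertices labelled $1,\dots,n$, where vertex $i$ has degree $d_i$, since all shapes have the same number of labellings.

A \emph{slot} is a pair $(i,c)$ with $1\le c\le d_i$, and $i$ is its \emph{owner}. There are $n-1$ slots, and $pn$ of them have $c\ge2$. The \emph{spine} of a vertex $u$ is the sequence of the $|u|$ slots used on the way from the root to $u$, where $(i,c)$ means that the path goes from $i$ to its $c$th child.

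Let $e_1,\dots,e_n$ be a uniform ordering of the slots together with one extra symbol $\dagger$. Let $\eta$ be the largest $h\ge0$ such that $e_1,\dots,e_h$ are slots with distinct owners. The next lemma is a version of the birthday description of ancestral lines. See \cite{CP00} and, for prescribed degrees, \cite{BM14,Mar19,ABBHK,BR21}.

\begin{lem}\label{lem:spine}
The spine of a uniform vertex of $T$ is distributed as $(e_1,\dots,e_\eta)$.
\end{lem}
\begin{proof}
By the cycle lemma, there are $r(N-1)!$ ordered forests of $r$ plane trees on $N$ labelled vertices with given degrees of sum $N-r$. In particular there are $n!$ pairs $(T,u)$.

Fix a sequence of $h$ slots with distinct owners $i_1,\dots,i_h$, and consider the pairs $(T,u)$ whose spine begins with it. Removing the owners gives a bijection with the forests of $r=1+\sum_k(d_{i_k}-1)$ trees on the other $n-h$ vertices, with a marked vertex in one specified tree. By symmetry between the $r$ trees, the number of these is
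\[
\frac1r\cdot r(n-h-1)!\cdot(n-h)=(n-h)!.
\]
So the spine begins with the given sequence with probability $(n-h)!/n!$. The same is true of $(e_1,\dots,e_\eta)$, and these probabilities determine the law.
\end{proof}

\subsection{Lemma~\ref{lem:osc}: oscillations of the height process}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
Call $u$ good if every ancestor $v$ of $u$ satisfies
\begin{equation}\label{eq:good}
|u|-|v|\le\frac2p\bigl(L(u)-L(v)\bigr)+\frac{8\log n}{p^2}.
\end{equation}
The difference $L(u)-L(v)$ is at least the number of slots with $c\ge2$ between $v$ and $u$. So if $u$ is not good, its spine contains $h>8p^{-2}\log n$ consecutive slots among which fewer than $ph/2$ have $c\ge2$. For $h$ given consecutive entries of $(e_k)$, this has probability at most $e^{-p^2h/2}\le n^{-4}$, by \textsc{Hoeffding}'s inequality for sampling without replacement \cite{Hoe63}. There are at most $n^2$ such windows. By Lemma~\ref{lem:spine}, the expected number of vertices that are not good is at most $1/n$.

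Assume now that all vertices are good, and let $i\le j$. If $(i,j]$ contains a multiple of $n$, then $\min_{[i,j]}S=0$, and \eqref{eq:good} with $v=\varnothing$ bounds both $H(i)$ and $H(j)$ as required. Otherwise we may suppose that $0\le i\le j<n$ and use (D). If $w_i$ is an ancestor of $w_j$, the claim follows directly from \eqref{eq:good}. If not, we have $|v'|=|v''|$, so
\[
|H(i)-H(j)|\le\max\bigl(|w_i|-|v'|,\ |w_j|-|v''|\bigr).
\]
We bound both terms by \eqref{eq:good}, using $L(v')\ge L(v'')\ge\min_{[i,j]}S$.
\end{proof}

\subsection{Lemma~\ref{lem:typical}: the ancestral line of a uniform vertex}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
By Lemma~\ref{lem:spine} we may replace the spine of $u$ by $(e_1,\dots,e_\eta)$, and $|u|$ by $\eta$.

We can form $\sum_i\lfloor d_i/2\rfloor\ge pn/2$ disjoint pairs of slots such that the two slots of a pair have the same owner. Let $N$ be the number of these pairs contained in $\{e_1,\dots,e_h\}$. A given pair is contained in this set with probability $\frac{h(h-1)}{n(n-1)}$, and two given pairs with probability at most the square of this. Hence $\mathrm{Var}(N)\le\E N$, and \textsc{Chebyshev}'s inequality gives
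\[
\P(\eta\ge h)\le\P(N=0)\le\frac1{\E N}\le\frac{2n}{p\,h(h-1)}.
\]
If $\eta<h$, then either $\dagger$ is among $e_1,\dots,e_h$, or two of these entries have the same owner. Two given entries have the same owner with probability $\sigma^2/(n(n-1))$. A union bound completes the proof of \eqref{eq:tails}.

For \eqref{eq:lln}, set $f(i,c)=(c-1)\1_{d_i-1\le\eps\sigma}$ and $f(\dagger)=0$, so that $L_\eps(u)=\sum_{k\le\eta}f(e_k)$. We have $\E f(e_1)=m_\eps\le\sigma^2/(2n)$ and $0\le f\le\eps\sigma$. Let $M_k=\sum_{l\le k}(f(e_l)-m_\eps)$. Its summands are centred and have nonpositive covariances, so
\[
\E M_h^2\le h\,\E\bigl[f(e_1)^2\bigr]\le\frac{\eps h\sigma^3}{2n}.
\]
Since $M_n=0$, we have $\E[M_{k+1}-M_k\mid e_1,\dots,e_k]=-M_k/(n-k)$. Thus $(M_k/(n-k))_{k<n}$ is a martingale. By \textsc{Doob}'s inequality and $h\le n/2$,
\[
\E\Bigl[\max_{k\le h}M_k^2\Bigr]\le\frac{4n^2}{(n-h)^2}\,\E M_h^2\le\frac{8\eps h\sigma^3}n.
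\]
As $L_\eps(u)-m_\eps|u|=M_\eta$, \textsc{Markov}'s inequality gives \eqref{eq:lln}.
\end{proof}

\end{document}
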